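\documentclass[leqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Avg}{\mathrm{Avg}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Negative Tate twists of hyperelliptic Jacobians]{Negative Tate twists of Jacobians of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

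\begin{document}

\begin{abstract}
Jannsen conjectured that the second Galois cohomology of every negative twist of the rational Tate module of a Jacobian vanishes. This is a higher analogue of Leopoldt's conjecture. We prove it at the prime $2$, for all negative twists at once, for a proportion $1-O(e^{-\kappa g})$ of the genus $g$ hyperelliptic curves over $\Q$ with a rational Weierstrass point, and for a positive proportion in every genus $g\ge2$.

For the same curves, we deduce the analogue of Leopoldt's conjecture for Mordell--Weil groups throughout the $2$-cyclotomic tower, and the injectivity of localization at $2$ on the higher even $2$-adic $K$-groups.
\end{abstract}
\maketitle

\section{Introduction}

For a number field $F$ and a finite set of rational primes $P$, let $G_P(F)$ be the Galois group of the maximal extension of $F$ unramified outside $P$ and infinity. The basic result on the cohomology of its Tate twists is due to Soul\'e \cite{Soule} (see \cite{RW} for $p=2$).

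\begin{thm}\label{thm:soule}
If $p\in P$ and $j\ge2$, then $H^2(G_P(F),\Q_p(j))=0$.
\end{thm}

The twists $j\le0$ are of a different nature, because there the vanishing expresses the non-degeneracy of a $p$-adic regulator. The case $j=0$ is Leopoldt's conjecture, and the cases $j<0$ form a conjecture of Schneider \cite{Schneider}. Jannsen extended these conjectures to the cohomology of smooth projective varieties \cite[Conjecture 1]{J1}. For the rational $p$-adic Tate module $V$ of a Jacobian, the negative half of his conjecture says that
\begin{equation}\label{eq:jannsen}
H^2(G_P(F),V(j))=0
\end{equation}
for every $j<0$. His local--global conjecture \cite[\S6]{J2} predicts the same for $j=0$. In this paper we prove these statements at $p=2$ for most hyperelliptic curves of odd degree.

To be precise, fix $g\ge2$ and put $n=2g+1$. Let $\cF_g$ be the set of polynomials
\[
f(x)=x^n+c_2x^{n-2}+\dots+c_n\in\Z[x]
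\]
with discriminant $\Delta(f)\neq0$, ordered by the height $H(f)=\max|c_i|^{1/i}$. Let $C$ be the smooth projective curve $y^2=f(x)$, let $J$ be its Jacobian, and let $V=V_2J$. In what follows, $P$ is any finite set containing the primes that divide $2\Delta(f)$ and those at which the field or representation under discussion is ramified.

\begin{thm}\label{thm:most}
There is an absolute constant $\kappa>0$ such that all $f\in\cF_g$ outside a set of upper density $O(e^{-\kappa g})$ have the following properties for every number field $F\subset\Q(\mu_{2^\infty})$:
\begin{enumerate}[(i)]
\item $H^2(G_P(F),V(j))=0$ for every $j\le0$,
\item for every $j\ge0$, a class in $H^1(G_P(F),V(j))$ that is unramified at all odd primes and trivial at all primes above $2$ is zero, and
\item the closure of $J(F)$ in $\prod_{v\mid2}J(F_v)$ has dimension equal to the rank of $J(F)$.
\end{enumerate}
The implied constant is absolute.
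\end{thm}

Theorem \ref{thm:most} has content only when $g$ is large. By prescribing the local behavior of $f$, we obtain a result in every genus, and in a much larger tower. For a finite set of primes $S$ containing $2$, let $\Omega_S$ be the maximal pro-$2$ extension of $\Q$ unramified outside $S$ and infinity.

\begin{thm}\label{thm:positive}
For every $g\ge2$ and every such $S$, there is a subset of $\cF_g$ of positive lower density whose members satisfy (i)--(iii) for every number field $F\subset\Omega_S$. For these $f$, the map
\begin{equation}\label{eq:loc}
H^1(G_P(\Q),V\otimes W)\longrightarrow H^1(\Q_2,V\otimes W)\times\prod_{\ell\in P,\ \ell\neq2}H^1(I_\ell,V\otimes W)
\end{equation}
is injective for every continuous finite-dimensional $\Q_2$-representation $W$ of $\Gal(\Omega_S/\Q)$.
\end{thm}

Leopoldt's conjecture says that the $p$-adically completed global units inject into the local units. Property (ii) gives the corresponding statement for the even $K$-groups of $C$. Let $\cC$ be the smooth proper model of $C$ over $\Z[1/2\Delta(f)]$, and write $K_m(-;\Q_2)$ for $2$-adically completed $K$-theory tensored with $\Q$.

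\begin{thm}\label{thm:K}
If $f$ satisfies the conclusion of Theorem \ref{thm:most} or Theorem \ref{thm:positive}, then
\[
K_{2j}(\cC;\Q_2)\longrightarrow K_{2j}(C_{\Q_2};\Q_2)
\]
is injective for every $j\ge2$.
\end{thm}

\begin{remark}
For an elliptic curve over $\Q$, Kato's work \cite{Kato} gives \eqref{eq:jannsen} for all but finitely many $j$. A result of this kind, which amounts to the weak Leopoldt conjecture, does not by itself decide any given negative twist. For Hecke characters of imaginary quadratic fields, Jannsen's conjecture has been proved under a regularity hypothesis on $p$; see \cite{Bars} and the references there. We use neither modularity nor complex multiplication. Indeed, by Hilbert irreducibility and a theorem of Zarhin \cite{Zarhin}, $100\%$ of our Jacobians have geometric endomorphism ring $\Z$.
\end{remark}

\begin{remark}
The closest statistical results concern the untwisted module. Poonen and Stoll \cite{PS} deduced from the work of Bhargava and Gross \cite{BG} that the $2$-Selmer group of $J$ usually injects into $J(\Q_2)/(2J(\Q_2)+J(\Q_2)_{\mathrm{tors}})$. This already gives Theorem \ref{thm:most} in the case $F=\Q$, $j=0$. Ray and Sujatha \cite{RS} studied the statistics of cyclotomic fine Selmer groups of elliptic curves, and Dogra \cite{Dogra} uses $2$-descent to bound Bloch--Kato Selmer groups of individual hyperelliptic curves.
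\end{remark}

\begin{remark}
We do not prove \eqref{eq:jannsen} for every curve or at odd primes. Nor do we show that the exceptional set has density zero for fixed $g$.
\end{remark}

\subsection{Methods and Organization}
All Tate twists of the $2$-adic Tate module have the same reduction $J[2]$. In Section \ref{sec:coh} we show that all of our conclusions follow from the vanishing of a single finite group $\Sel\subset H^1(\Q,J[2])$. This is a fixed point argument of the type introduced by Iwasawa \cite{Iwasawa} and applied to fine Selmer groups in \cite{CS}.

The group $\Sel$ is not the usual $2$-Selmer group, and its elements need not correspond to the orbits counted in \cite{BG}. The elements of its Poitou--Tate dual do. In Section \ref{sec:count} we count these, and so bound the average size of $\Sel$. Related averages, strict or relaxed at a finite set of primes, were computed for cubic fields by Klagsbrun \cite{Klagsbrun}. Section \ref{sec:two} shows that the local condition at $2$ coming from the cyclotomic tower is small and locally constant in $f$. Section \ref{sec:dens} sums over the possible local behaviors, and Section \ref{sec:twists} completes the proofs.

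\subsection{Notation}
\begin{itemize}
\item $M=J[2]$ and $A=J[2^\infty]$. If $f$ has $m$ irreducible factors over a field $k$, then $|M(k)|=2^{m-1}$.
\item $G_k$ is the absolute Galois group of $k$, and $I_\ell$ is an inertia group at $\ell$. The kernel of restriction to $I_\ell$ is written $H^1_\ur(\Q_\ell,-)$.
\item $\cB(R)\simeq R^{2g}$ is the set of monic polynomials of degree $n$ over $R$ with no $x^{n-1}$ term, and $D=2+3+\dots+n$.
\item $\mu_p$ is the Haar probability measure on $\cB(\Z_p)$, and $\mu_\infty$ is the uniform probability measure on the polynomials in $\cB(\R)$ of height at most $1$.
\item $r$ is the number of conjugate pairs of non-real roots of $f$, so $|M(\R)|=2^{2g-r}$.
\item $\omega_p$ is the number of irreducible factors of $f$ modulo $p$, counted with multiplicity.
\end{itemize}

\section{Galois Cohomology}\label{sec:coh}

In this section, $f\in\cF_g$ is fixed. We let $\Sigma$ be a finite set of primes containing $2$ and every $\ell$ with $\ell^2\mid\Delta(f)$. We let $L$ be a subgroup of $H^1(\Q_2,M)$, and $L^\perp$ its annihilator under the Tate pairing.

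\begin{definition}
Let $\Sel$ be the group of classes in $H^1(\Q,M)$ that are unramified at all primes outside $\Sigma$ and lie in $L$ at $2$. Let $\Sel^*$ be the group of classes that are unramified at all primes outside $\Sigma$, lie in $L^\perp$ at $2$, and are trivial at infinity and at the odd primes of $\Sigma$. Set
\[
\lambda=2^{-r}\cdot\frac{|L|}{|M(\Q_2)|}\prod_{\ell\in\Sigma,\ \ell\ne2}|M(\Q_\ell)|.
\]
\end{definition}

\begin{lemma}\label{lem:ratio}
We have $|\Sel|=\lambda\,|\Sel^*|$, and
\begin{equation}\label{eq:lambda}
\lambda^{-1}=\frac1{|M(\R)|}\cdot\frac{|L^\perp|}{|M(\Q_2)|}\prod_{\ell\in\Sigma,\ \ell\ne2}\frac1{|M(\Q_\ell)|}.
\end{equation}
\end{lemma}

\begin{proof}
The module $M$ is self-dual, and the local conditions defining the two groups are orthogonal complements. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} therefore identifies $|\Sel^*|/|\Sel|$ with the right side of \eqref{eq:lambda}. This equals $\lambda^{-1}$, because the local Euler characteristic formula gives
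\begin{equation}\label{eq:euler}
|L|\,|L^\perp|=|H^1(\Q_2,M)|=2^{2g}|M(\Q_2)|^2.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:odd}
Let $\ell$ be odd and let $f\in\cB(\Z_\ell)$ satisfy $\ell^2\nmid\Delta(f)$. The following subgroups of $H^1(\Q_\ell,M)$ are equal and have order $|M(\Q_\ell)|$:
\begin{enumerate}[(i)]
\item $H^1_\ur(\Q_\ell,M)$,
\item the kernel of $H^1(\Q_\ell,M)\to H^1(I_\ell,A)$, and
\item the image of $J(\Q_\ell)/2J(\Q_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model of $C$ over $\Z_\ell$ defined by $f$ is regular and has geometrically integral special fiber. The N\'eron model of $J$ therefore has connected fibers \cite[\S9.5]{BLR}, so $H^1(\Q_\ell,J)\to H^1(I_\ell,J)$ is injective \cite[I.3.8]{Milne}. This shows that (ii) is contained in (iii). Clearly (i) is contained in (ii), and both (i) and (iii) have order $|M(\Q_\ell)|$.
\end{proof}

For a Galois extension $\Omega/\Q$, define
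\[
L_\Omega=\ker\bigl(H^1(\Q_2,M)\to H^1(\Omega\Q_2,A)\bigr).
\]

\begin{proposition}\label{prop:criterion}
Let $\Omega\subset\Omega_\Sigma$ be Galois over $\Q$, and take $L=L_\Omega$. If $f$ is irreducible and $\Sel=0$, then \eqref{eq:loc} is injective for every continuous finite-dimensional $\Q_2$-representation $W$ of $\Gamma=\Gal(\Omega/\Q)$.
\end{proposition}

\begin{proof}
A pro-$2$ group acting on a non-zero discrete $2$-primary module fixes an element of order two. Since $M(\Q)=0$, it follows that $A(\Omega)=0$. The Kummer sequence and inflation--restriction then give
\begin{equation}\label{eq:control}
H^1(\Q,M)\simeq H^1(\Omega,A)[2]^\Gamma.
\end{equation}

Let $Z\subset H^1(\Omega,A)$ be the $\Gamma$-submodule of classes that vanish on every decomposition group of $G_\Omega$ above $2$ and on every inertia group above a prime outside $\Sigma$. These inertia groups are the full groups $I_\ell$, because $\Omega$ is unramified there. Suppose that $\alpha\in H^1(\Q,M)$ corresponds under \eqref{eq:control} to an element of $Z$. Then $\alpha$ lies in $L_\Omega$ at $2$, and it is unramified outside $\Sigma$ by Lemma \ref{lem:odd}. Hence $\alpha\in\Sel=0$. Thus $Z[2]^\Gamma=0$, and so $Z=0$.

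Now choose a $\Gamma$-stable lattice $W_0\subset W$, and put $A'=A\otimes W_0$. As a $G_\Omega$-module, $A'$ is a sum of $\dim W$ copies of $A$. In particular $A'(\Omega)=0$, so the restriction map
\[
H^1(G_P(\Q),A')\to H^1(\Omega,A)^{\dim W}
\]
is injective. If $c$ is in the kernel of \eqref{eq:loc}, then the image of the line $\Q_2c$ in $H^1(G_P(\Q),A')$ restricts into $Z^{\dim W}=0$. The line is therefore contained in the image of $H^1(G_P(\Q),T_2J\otimes W_0)$. This is a finitely generated $\Z_2$-module, so $c=0$.
\end{proof}

\section{Counting Orbits}\label{sec:count}

\subsection{The results of Bhargava and Gross}
Give $\Z^n$ the bilinear form $\langle\ ,\ \rangle$ whose Gram matrix has ones on the anti-diagonal and zeros elsewhere. Let $\SO$ be its special orthogonal group. This group acts by conjugation on the space $E$ of self-adjoint operators of trace zero. We write $E_f$ for the set of operators with characteristic polynomial $f$, and assign them the height $H(f)$.

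Let $k$ be a field of characteristic zero, let $f\in\cB(k)$ be separable, and write $K=k[x]/(f)=k[\theta]$. Then $H^1(k,M)$ is the kernel of the norm $K^\times/K^{\times2}\to k^\times/k^{\times2}$. For $\alpha$ in this kernel, define a bilinear form on $K$ by
\[
Q_\alpha(u,v)=\Tr_{K/k}\bigl(\alpha uv/f'(\theta)\bigr).
\]
We call $\alpha$ \emph{split} if $Q_\alpha$ is isometric to $\langle\ ,\ \rangle$. The trivial class is split.

\begin{theorem}[{\cite[\S\S4, 5, 8]{BG}}]\label{thm:orbits}
Sending $\alpha$ to multiplication by $\theta$ on $(K,Q_\alpha)$ gives a bijection between the split classes and the $\SO(k)$-orbits on $E_f(k)$. Every stabilizer is isomorphic to $M$. The classes coming from $J(k)/2J(k)$ are split. If $k=\Q_\ell$ with $\ell$ odd and $f\in\cB(\Z_\ell)$, then the orbits of these classes meet $E(\Z_\ell)$.
\end{theorem}

The orbit of the trivial class is called \emph{distinguished}. An operator $b$ is distinguished exactly when some $g$-dimensional isotropic subspace is orthogonal to its image under $b$. This property is unchanged by scaling $b$.

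For an $\SO(\Z_p)$-invariant function $\phi_p:E(\Z_p)\to[0,1]$, put
\[
m_p(\phi_p)=\int_{\cB(\Z_p)}\ \sum_{b\in\SO(\Z_p)\backslash E_f(\Z_p)}\frac{\phi_p(b)}{|\mathrm{Stab}_{\SO(\Z_p)}(b)|}\,d\mu_p(f).
\]
Let $v_r$ be the Lebesgue volume of the set of $f\in\cB(\R)$ of height less than $1$ with $r$ pairs of non-real roots. The next theorem combines the count of orbits with congruence conditions in \cite[\S10]{BG}, the change of measure formula proved there, and the fact that $\SO$ has Tamagawa number $2$.

\begin{theorem}[\cite{BG}]\label{thm:count}
Suppose that each $\phi_p$ is locally constant and that $\phi_p=1$ for almost all $p$. Consider the $\SO(\Z)$-orbits on $E(\Z)$ of height less than $X$ that are distinguished over $\R$ but not over $\Q$, and whose characteristic polynomial is irreducible with $r$ pairs of non-real roots. The sum of $\prod_p\phi_p$ over these orbits is at most
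\[
\frac{2}{2^{2g-r}}\,v_rX^D\prod_pm_p(\phi_p)+o(X^D),
\]
and the product converges.
\end{theorem}

The same bound holds for any collection of invariant upper semicontinuous functions $\phi_p:E(\Z_p)\to[0,1]$. To see this, replace $\phi_p$ by $1$ for $p>y$, and by its maximum on each residue class modulo $p^y$ for $p\le y$. Then let the integer $y$ tend to infinity.

\subsection{Families}
Let $f_0\in\cB(\Z_p)$ be separable. By Krasner's lemma, $f_0$ has a compact open neighborhood $U_p$ on which the algebras $\Q_p[x]/(f)$ are identified with a fixed \'etale algebra, with $x$ corresponding to an element $\theta_f$ that varies continuously with $f$. After shrinking $U_p$, the square class of $f'(\theta_f)$ is constant. We call such a set $U_p$ \emph{small}, and we identify the groups $H^1(\Q_p,M)$ for all $f\in U_p$.

\begin{definition}
Fix $0\le r\le g$, a finite set of primes $\Sigma$ containing $2$, and a small set $U_p$ for each $p\in\Sigma$. For $\ell\notin\Sigma$, let $U_\ell=\{f\in\cB(\Z_\ell):\ell^2\nmid\Delta(f)\}$. The associated \emph{family} is the set of $f\in\cF_g$ that have $r$ pairs of non-real roots and lie in $U_p$ for every $p$.
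\end{definition}

\begin{lemma}\label{lem:density}
For odd $\ell$, the set of $f\in\cB(\Z_\ell)$ with $\ell^2\mid\Delta(f)$ has measure at most $4/\ell^2$. The number of members of a family with height less than $X$ is asymptotic to $v_rX^D\prod_p\mu_p(U_p)$, and this product is positive.
\end{lemma}

\begin{proof}
The remainder of $f$ modulo a fixed monic polynomial of degree less than $n$ is uniformly distributed. If $\ell^2\mid\Delta(f)$, then one of the following holds.
\begin{itemize}
\item The reduction of $f$ is divisible by the cube of a linear polynomial. This has probability at most $\ell^{-2}$.
\item The reduction is divisible by the square of a polynomial of degree at least two. This has probability at most $\sum_{d\ge2}\ell^{-d}\le2\ell^{-2}$.
\item There is an integer $0\le a<\ell$ with $\ell\mid f'(a)$ and $\ell^2\mid f(a)$. This has probability at most $\ell^{-2}$.
\end{itemize}
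This proves the first claim and the positivity of the product.

For the asymptotic, we must show that the $f$ with $\ell^2\mid\Delta(f)$ for some $\ell>y$ have upper density tending to zero as $y\to\infty$. By the first claim, the primes $y<\ell\le X^{1/2}$ account for $O_g(X^D/y)$ polynomials of height less than $X$. By \cite[Theorem 1.5]{BSW}, there are $O_{g,\epsilon}(X^{D+1-1/5+\epsilon})$ monic integer polynomials of degree $n$ and height $O_g(X)$ whose discriminant is divisible by the square of a prime larger than $X^{1/2}$. Applying this to the translates $f(x+a)$ with $0\le a\le X$, which are all distinct, we see that such primes account for $o(X^D)$ members of $\cF_g$.
\end{proof}

\subsection{The average size of $\Sel$}
We will need to know that only about half of the elements of $L^\perp$ are split. The quadratic form used for this is of the kind studied in \cite{PR}.

\begin{lemma}\label{lem:half}
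If $\nu$ is the number of split classes in $L^\perp$, then
\[
\frac{2\nu}{|L^\perp|}\le1+\frac{|L|}{2^g|M(\Q_2)|}.
\]
\end{lemma}

\begin{proof}
The forms $Q_1$ and $Q_\alpha$ have the same rank and determinant. Their difference $q(\alpha)$ in the Witt ring of $\Q_2$ therefore lies in the square of the fundamental ideal, which is $\Z/2\Z$. It vanishes exactly when $\alpha$ is split. The element $q(\alpha)+q(\beta)-q(\alpha\beta)$ is the transfer from $K=\Q_2[x]/(f)$ of the form $\langle1,-\alpha,-\beta,\alpha\beta\rangle$. Transfer between local fields preserves the non-zero element of the square of the fundamental ideal \cite[\S2]{Milnor}. Hence $q$ is a quadratic form, and its polar form is the sum of the Hilbert symbols of the factors of $K$.

This pairing is non-degenerate on $K^\times/K^{\times2}$. Since $n$ is odd, that group is the orthogonal direct sum of $\Q_2^\times/\Q_2^{\times2}$ and $H^1(\Q_2,M)$. The pairing is therefore non-degenerate on $H^1(\Q_2,M)$, and its radical on the subgroup $L^\perp$ has order at most the index $|L|$. Squaring the Gauss sum gives
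\[
(2\nu-|L^\perp|)^2=\Bigl(\sum_{\beta\in L^\perp}(-1)^{q(\beta)}\Bigr)^2\le|L^\perp|\,|L|.
\]
The lemma now follows from \eqref{eq:euler}.
\end{proof}

Fix a family, and fix one subgroup $L\subset H^1(\Q_2,M)$ for all $f\in U_2$. Then $\lambda$ is constant on the family. We write $\Avg$ for the limit superior, as $X\to\infty$, of the average over the irreducible members of height less than $X$. The reducible members have density zero.

\begin{proposition}\label{prop:avg}
We have
\[
\Avg\,|\Sel|\le1+\lambda+\frac{|L|}{2^g|M(\Q_2)|}\le1+2\lambda.
\]
In particular, the members with $\Sel\ne0$ have upper density at most $2\lambda$ within the family.
\end{proposition}

\begin{proof}
We first choose weights. Fix $f_0\in U_2$ and a split class $\alpha$ for $f_0$. As $f$ ranges over $U_2$, multiplication by $\theta_f$ on the quadratic space attached to $(f_0,\alpha)$ gives a bounded set of operators with class $\alpha$. There is consequently a power $N$ of $2$ such that, for all $f\in U_2$, every orbit in $E_f(\Q_2)$ meets $N^{-1}E(\Z_2)$.

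Let $\mathcal S_p$ be the set of $b\in E(\Z_p)$ for which $b/N$ has characteristic polynomial in $U_p$ and class satisfying the local condition of $\Sel^*$ at $p$. The class $\alpha$ of an operator $b$ with cyclic vector $v$ is determined by the identities $\langle b^iv,v\rangle=\Tr(\alpha\theta^i/f'(\theta))$, so it is locally constant. Thus $\mathcal S_p$ is compact and open. For $b$ with separable characteristic polynomial, let
\[
\mathcal O_p(b)=\SO(\Z_p)\backslash\{\gamma\in\SO(\Q_p):\gamma b\gamma^{-1}\in E(\Z_p)\}.
\]
This set is finite, because the orbit map is proper. Define $\phi_p(b)=1/|\mathcal O_p(b)|$ for $b\in\mathcal S_p$, and $\phi_p(b)=0$ otherwise. Each $\gamma$ imposes an open condition on $b$, so $\phi_p$ is upper semicontinuous.

Now let $f$ be an irreducible member of the family and let $\beta\in\Sel^*$ be non-zero. By Lemma \ref{lem:odd} and Theorem \ref{thm:orbits}, $\beta$ is split at every place other than $2$. The product formula for Hasse invariants shows that it is split at $2$ as well, and so it is split over $\Q$ by the Hasse--Minkowski theorem. Choose $b\in E(\Q)$ such that $b/N$ lies in the orbit of $\beta$. Then $b$ has height $NH(f)$ and is distinguished over $\R$ but not over $\Q$.

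Every $\mathcal O_p(b)$ is non-empty, by Theorem \ref{thm:orbits} for odd $p$ and by the choice of $N$ for $p=2$. It is a single point if $p\nmid2\Delta(f)$, since $\Z_p[\theta]$ is then a maximal order and stabilizes at most one self-dual lattice. The group $\SO$ has class number one, as an odd indefinite unimodular lattice is determined by its signature. Together with $M(\Q)=0$, this puts the $\SO(\Z)$-orbits of integral operators in the rational orbit of $b$ in bijection with $\prod_p\mathcal O_p(b)$. Their total weight is therefore $1$. It follows that the sum of $|\Sel^*|-1$ over the irreducible members of height less than $X$ is at most the weighted count in Theorem \ref{thm:count}, taken at height $NX$.

We next evaluate the local factors. By the orbit-stabilizer formula, each $\SO(\Q_p)$-orbit meeting $\mathcal S_p$ contributes $1/|M(\Q_p)|$ to the integrand of $m_p(\phi_p)$. Scaling operators by $N$ multiplies $\mu_p$ by $|N|_p^D$. Using Lemma \ref{lem:odd} outside $\Sigma$, we get
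\[
m_p(\phi_p)=|N|_p^D\,\mu_p(U_p)\cdot
\begin{cases}
\nu/|M(\Q_2)|&\text{if }p=2,\\
1/|M(\Q_p)|&\text{if }p\in\Sigma\text{ is odd},\\
1&\text{if }p\notin\Sigma.
\end{cases}
\]
The factor $\prod_p|N|_p^D=N^{-D}$ cancels the change in height. Dividing by the count in Lemma \ref{lem:density} and using \eqref{eq:lambda}, we find that
\[
\Avg\,|\Sel^*|\le1+\frac{2\nu}{|L^\perp|}\,\lambda^{-1}.
\]
Multiplying by $\lambda$ and applying Lemmas \ref{lem:ratio} and \ref{lem:half} gives the first inequality. The second holds because $r\le g$.
\end{proof}

\begin{remark}
Suppose that $\Sigma=\{2\}$, that $L=0$, and that $f$ is irreducible modulo $2$. Then $\Sel$ is the group of quadratic characters of the narrow class group of $\Q[x]/(f)$. The bound becomes $1+2^{-r}+2^{-g}$, which agrees with Siad's theorem on monogenic fields \cite{Siad}.
\end{remark}

\section{The Local Condition at Two}\label{sec:two}

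In this section $f\in\cB(\Z_2)$ is separable, $k_\infty=\Q_2(\mu_{2^\infty})$, and
\[
L(f)=\ker\bigl(H^1(\Q_2,M)\to H^1(k_\infty,A)\bigr).
\]
The group $A(k_\infty)$ can be infinite, so the local constancy of $L(f)$ requires an argument.

Let $k=\Q_2(J[12])$. We use the following standard facts from \cite[Expos\'e IX]{SGA7}. Over $k$, the Jacobian has semistable reduction with split toric part. The cocharacter group $Y$ of the torus is a $\Gal(k/\Q_2)$-module. For every prime $q$ there is a $G_{\Q_2}$-stable filtration $V_q^{\mathrm t}\subset V_q^{\mathrm f}\subset V_qJ$ with $V_q^{\mathrm t}\simeq Y\otimes\Q_q(1)$. As a $G_k$-module, $V_q^{\mathrm f}/V_q^{\mathrm t}$ is the Tate module of an abelian variety with good reduction, and $V_qJ/V_q^{\mathrm f}$ is trivial. Finally, if $q$ is odd and $\tau$ is an element of the inertia group of $k$ with non-zero image in $\Z_q(1)$, then $(\tau-1)V_qJ=V_q^{\mathrm t}$.

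\begin{lemma}\label{lem:imai}
For every finite extension $k'/k$, the subspace of $V$ fixed by $G_{k'k_\infty}$ is $V_2^{\mathrm t}$. Consequently, the corank $d$ of $A(k_\infty)$ is the rank of $Y^{G_{k_\infty}}$.
\end{lemma}

\begin{proof}
Call the fixed subspace $V'$. By a theorem of Imai \cite{Imai}, an abelian variety over $k'$ with good reduction has finite torsion over $k'k_\infty$. Hence $V'\cap V_2^{\mathrm f}=V_2^{\mathrm t}$. The abelian group $\Gal(k'k_\infty/k')$ acts on $V_2^{\mathrm t}$ by the cyclotomic character and on $V'/V_2^{\mathrm t}$ trivially, so this extension splits. The complement lies in $V^{G_{k'}}$, which is zero because $J(k')$ has finite torsion.
\end{proof}

\begin{proposition}\label{prop:two}
The subgroup $L(f)$ is locally constant in $f$, and $|L(f)|\le4^{\omega_2}|M(\Q_2)|$.
\end{proposition}

\begin{proof}
For each $m$, the $m$-torsion of the universal Jacobian is finite \'etale over the separable locus of $\cB$. By the implicit function theorem, the $G_{\Q_2}$-modules $J[m]$ are therefore locally constant in $f$, compatibly with our identifications of $M$. In particular, $k$ is locally constant.

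Write $A(k_\infty)\simeq(\Q_2/\Z_2)^d\oplus A_0$, where $2^eA_0=0$. Let $\tilde f$ be close to $f$, and mark the objects attached to it with a tilde. Then
\begin{equation}\label{eq:torsion}
\tilde A(k_\infty)[2^{e+1}]\simeq(\Z/2^{e+1}\Z)^d\oplus A_0,
\end{equation}
so $\tilde d\le d$. For the reverse inequality we use the prime $q=3$. Choose $\tau$ as above, let $\chi_3$ be the $3$-adic cyclotomic character, and let $h_1,\dots,h_s$ represent the cosets of $G_{kk_\infty}$ in $G_{k_\infty}$. The operator
\[
\sum_i\chi_3(h_i)^{-1}h_i(\tau-1)
\]
on $V_3J$ has image $Y^{G_{k_\infty}}\otimes\Q_3(1)$, so it has rank $d$ by Lemma \ref{lem:imai}. In suitable bases, its matrices on $T_3J$ and $T_3\tilde J$ agree modulo a high power of $3$. A non-zero minor therefore stays non-zero, and $\tilde d\ge d$. Hence $\tilde d=d$, and \eqref{eq:torsion} gives $\tilde A(k_\infty)\simeq A(k_\infty)$.

Suppose that a cocycle with values in $M$ is, on $G_{k_\infty}$, the coboundary of $a\in A$. Then $2a\in A(k_\infty)$. After changing $a$ by an element of the divisible part of $A(k_\infty)$, we may assume that $2a\in A_0$. So $L(f)$ is the kernel of $H^1(\Q_2,M)\to H^1(k_\infty,J[2^{e+1}])$. The same description holds for $\tilde f$ with the same $e$, and this proves local constancy.

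For the bound, put $\Gamma=\Gal(k_\infty/\Q_2)\simeq\Z_2^\times$. There is an exact sequence
\[
0\to A(\Q_2)/2A(\Q_2)\to L(f)\to H^1(\Gamma,A(k_\infty))[2]\to0.
\]
The first group has order $|M(\Q_2)|$, since $A(\Q_2)$ is finite. As $\Gamma$ has two topological generators, $H^1(\Gamma,A(k_\infty))$ is a subquotient of $A(k_\infty)^2$. Its $2$-torsion thus has order at most $|M(k_\infty)|^2$. The residue field of $k_\infty$ is $\F_2$, so $f$ has at most $\omega_2$ irreducible factors over $k_\infty$, and $|M(k_\infty)|\le2^{\omega_2}$.
\end{proof}

\section{Summing Over Families}\label{sec:dens}

Give $\cB(\R)\times\prod_p\cB(\Z_p)$ the probability measure $\mu=\mu_\infty\times\prod_p\mu_p$. By Lemma \ref{lem:density}, the density of a family in $\cF_g$ is the $\mu$-measure of the conditions that define it. On this space we define
\[
t=2\omega_2+\sum_{\ell\text{ odd},\ \ell^2\mid\Delta}\omega_\ell,
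\]
where each term is evaluated on the corresponding coordinate. The sum is almost surely finite, by Lemma \ref{lem:density} and the Borel--Cantelli lemma.

\begin{lemma}\label{lem:tails}
There is an absolute constant $\kappa_0>0$ such that $r>g/2$ and $t<g/4$ outside a set of measure $O(e^{-\kappa_0g})$.
\end{lemma}

\begin{proof}
Schur's inequality (see \cite{ET}) states that the number $s$ of real roots of $\sum_{i=0}^na_ix^i$, with $a_0a_n\ne0$, satisfies
\[
s^2\le4n\log\frac{\sum|a_i|}{\sqrt{|a_0a_n|}}.
\]
If $H(f)\le1$ and $s>g$, this gives $|c_n|\le n^2e^{-g/5}$. So $r=(n-s)/2>g/2$ outside a set of measure at most $n^2e^{-g/5}$.

The mean of $(3/2)^{\omega_p}$ over all monic polynomials of degree $n$ over $\F_p$ is at most
\[
\prod_{\deg\pi\le n}\Bigl(1-\tfrac32p^{-\deg\pi}\Bigr)^{-1}\le\exp\Bigl(6\sum_{i\le n}\frac1i\Bigr)\le(en)^6,
\]
where $\pi$ runs over the monic irreducible polynomials. If $p\nmid n$, translation shows that the mean over $\cB(\F_p)$ is the same. If $p\mid n$, it is larger by a factor of at most $p\le n$. In both cases it is at most $(en)^7$.

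Put $z=(3/2)^{1/14}$. H\"older's inequality shows that $z^{2\omega_2}$ has mean at most $en$, and that for odd $\ell$,
\[
\int_{\ell^2\mid\Delta}z^{\omega_\ell}\,d\mu_\ell\le(en)^{1/2}(4/\ell^2)^{13/14}.
\]
By independence,
\[
\int z^t\,d\mu\le en\prod_\ell\bigl(1+O(n^{1/2}\ell^{-13/7})\bigr)\le e^{O(\sqrt g)}.
\]
Markov's inequality now bounds the measure of the set where $t\ge g/4$ by $z^{-g/4}e^{O(\sqrt g)}$.
\end{proof}

\begin{proposition}\label{prop:inj}
\leavevmode
\begin{enumerate}[(i)]
\item There is an absolute constant $\kappa>0$ such that, for all $f\in\cF_g$ outside a set of upper density $O(e^{-\kappa g})$, the map \eqref{eq:loc} is injective for every representation $W$ of $\Gal(\Q(\mu_{2^\infty})/\Q)$.
\item For every $g\ge2$ and every $S$, a positive proportion of $f\in\cF_g$ have the property that \eqref{eq:loc} is injective for every representation $W$ of $\Gal(\Omega_S/\Q)$.
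\end{enumerate}
\end{proposition}

\begin{proof}
For (i), partition the separable locus of each $\cB(\Z_p)$ into countably many small sets on which $f$ is constant modulo $p^2$. By Proposition \ref{prop:two}, we may also require $L(f)$ to be constant on each of them when $p=2$. Take $\Sigma$ to consist of $2$ and the odd primes with $\ell^2\mid\Delta$. Up to a null set, this partitions our probability space into countably many pieces, each of which defines a family with $r$, $t$ and $L=L(f)$ constant.

By Lemma \ref{lem:tails}, we can choose finitely many of these families, all with $r>g/2$ and $t<g/4$, whose total density is $1-O(e^{-\kappa_0g})$. Proposition \ref{prop:two} and the bound $|M(\Q_\ell)|\le2^{\omega_\ell}$ give $\lambda\le2^{t-r}\le2^{-g/4}$ on each of them. By Proposition \ref{prop:avg}, the members of their union with $\Sel\ne0$ have upper density at most $2^{1-g/4}$. Proposition \ref{prop:criterion} applies to all the other irreducible members, with $\Omega=\Q(\mu_{2^\infty})$.

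For (ii), take $\Sigma=S$ and $r=g$, and for each $p\in S$ let $U_p$ be a small set of polynomials that are irreducible modulo $p$. Such polynomials exist: $\F_{p^n}$ has $p^{n-1}$ elements of trace zero, while its proper subfields contain fewer than $2p^{n/3}$ elements in total. This family has positive density by Lemma \ref{lem:density}.

We have $M(\Q_p)=0$ for all $p\in S$. Since $\Omega_S\Q_2/\Q_2$ is a pro-$2$ extension, it follows that $A(\Omega_S\Q_2)=0$, and hence that $L_{\Omega_S}=0$. Thus $\lambda=2^{-g}$. By Proposition \ref{prop:avg}, a proportion of at least $1-2^{1-g}\ge1/2$ of the family has $\Sel=0$, and we conclude by Proposition \ref{prop:criterion}.
\end{proof}

\section{Tate Twists and $K$-groups}\label{sec:twists}

\begin{lemma}\label{lem:local}
Let $k'$ be a finite extension of $\Q_p$.
\begin{enumerate}[(i)]
\item If $j\ne-1$, then $H^0(k',V(j))=0$.
\item If $j\ne1$, then $H^2(k',V(j))=0$.
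\item If $p$ is odd and $j\ne\pm1$, then $H^1(k',V(j))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (i), we may enlarge $k'$. For $p=2$, Lemma \ref{lem:imai} shows that the invariants lie in $V_2^{\mathrm t}(j)$, which is a sum of copies of $\Q_2(j+1)$. For odd $p$, we may assume that $J$ is semistable over $k'$. If $q$ is the size of the residue field, the eigenvalues of Frobenius on the inertia invariants of $V(j)$ then have absolute value $q^{j+1}$ or $q^{j+1/2}$. In both cases there are no invariants unless $j=-1$.

The Weil pairing identifies $V(j)^*(1)$ with $V(-j)$, so local duality gives (ii). The local Euler characteristic formula then gives (iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:most} and \ref{thm:positive}]
Let $f$ be as in the relevant part of Proposition \ref{prop:inj}, and let $F$ be a number field in the corresponding tower. Both towers contain $\mu_{2^\infty}$, so we may take $W=\mathrm{Ind}_F^\Q\,\Q_2(j)$. By Shapiro's lemma, the injectivity of \eqref{eq:loc} is then property (ii).

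Let $j\le0$. By Lemma \ref{lem:local}, every class in $H^2(G_P(F),V(j))$ is locally trivial. Poitou--Tate duality \cite[(8.6.7)]{NSW} therefore identifies the dual of this space with the space of everywhere locally trivial classes in $H^1(G_P(F),V(-j))$. The latter is zero by (ii), which proves (i).

The Kummer map embeds $J(F)\otimes\Q_2$ in $H^1(G_P(F),V)$. By (ii) and Lemma \ref{lem:local}(iii), this space injects into $\prod_{v\mid2}H^1(F_v,V)$. The composite factors through the logarithm
\[
J(F)\otimes\Q_2\to\prod_{v\mid2}\mathrm{Lie}\,J(F_v),
\]
so the logarithm is injective. Its image is the Lie algebra of the closure of $J(F)$, which proves (iii).
\end{proof}

To pass to $K$-groups we use Thomason's descent theorem, together with the $2$-primary Quillen--Lichtenbaum conjecture as deduced from Voevodsky's work by Rosenschon and {\O}stv{\ae}r.

\begin{theorem}[\cite{Thomason}, \cite{RO}]\label{thm:QL}
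For $m\ge4$, the \'etale Chern character is an isomorphism
\[
K_m(\cC;\Q_2)\simeq\bigoplus_iH^{2i-m}_{\mathrm{\acute et}}(\cC,\Q_2(i)).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $P$ be the set of primes dividing $2\Delta(f)$, and write $G_P=G_P(\Q)$. The geometric cohomology groups of $C$ are $\Q_2$, $V(-1)$ and $\Q_2(-1)$, and the cohomology of $G_P$ in a $\Q_2$-representation vanishes above degree two. For $m=2j$, the Leray spectral sequence therefore builds the right side of Theorem \ref{thm:QL} from one copy of $H^1(G_P,V(j))$ and copies of $H^0(G_P,\Q_2(j))$ and $H^2(G_P,\Q_2(j+1))$. The second of these groups is zero, and so is the third by Theorem \ref{thm:soule}. Hence
\[
K_{2j}(\cC;\Q_2)\simeq H^1(G_P,V(j)).
\]

Since $H^0(\Q_2,\Q_2(j))=0$, the Chern character over $\Q_2$ likewise defines a map from $K_{2j}(C_{\Q_2};\Q_2)$ to $H^1(\Q_2,V(j))$, compatible with the global one. The map $H^1(G_P,V(j))\to H^1(\Q_2,V(j))$ is injective by property (ii) and Lemma \ref{lem:local}(iii), and the theorem follows.
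\end{proof}

\end{document}
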